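# Jordan Blocks in Cyclotomic Towers: a Converse to a Theorem of Iwasawa

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous montrons que les modules d'Iwasawa $S$-décomposés $T$-ramifiés des tours cyclotomiques ne sont pas semi-simples en général. Après une perturbation arbitrairement petite de ses valeurs propres, toute représentation $\ell$-adique de $\Gamma$ apparaît dans un tel module de torsion. En appendice, nous déduisons la conjecture cyclotomique de Jaulent de l'indépendance algébrique des logarithmes $\ell$-adiques.

**Abstract.** We show that $S$-split $T$-ramified Iwasawa modules over cyclotomic $\mathbb Z_\ell$-extensions need not be semi-simple. For every odd $\ell$, every $\ell$-adic representation of $\Gamma$ occurs, after an arbitrarily small perturbation of its eigenvalues, in a torsion module of this kind. That module can also be made to contain any prescribed sum of modules $\Lambda/\ell^n$. These results are unconditional. In an appendix we deduce Jaulent's cyclotomic conjecture, for all number fields, from the algebraic independence of $\ell$-adic logarithms.

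## Introduction

Let $K_\infty$ be the cyclotomic $\mathbb Z_\ell$-extension of a number field $K$, with Galois group $\Gamma=\gamma^{\mathbb Z_\ell}$ and Iwasawa algebra $\Lambda$. For disjoint finite sets of places $S$ and $T$, let $\mathcal C_S^T$ be the Galois group of the maximal abelian pro-$\ell$-extension of $K_\infty$ which splits completely above $S$ and is unramified outside $T$. By Iwasawa's theorem this is a noetherian $\Lambda$-module, so there is a pseudo-isomorphism
$$\mathcal C_S^T\ \sim\ \Lambda^\rho\oplus\bigoplus_j\Lambda/\ell^{m_j}\oplus\bigoplus_i\Lambda/f_i^{\,n_i},$$
with irreducible distinguished polynomials $f_i$. The problem is to know which factors actually occur.

The model for the theory is the Tate module of a Jacobian over a finite field. It has no $\ell$-torsion, and by Weil's theorem Frobenius acts on it semi-simply. For CM fields and sets stable under complex conjugation, the known results agree with this model. Jaulent [J1], extending his work with Maire [JM], computes $\rho$ and shows that Iwasawa's conjecture $\mu=0$ removes all the factors $\Lambda/\ell^{m_j}$ (see also [J2]).

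For an arbitrary field, his *cyclotomic conjecture* [J3] says that $\gamma-1$ is not among the $f_i$ when $S\sqcup T$ is the set $L$ of $\ell$-adic places. It contains the conjectures of Leopoldt and Gross–Kuz'min. It implies semi-simplicity at the eigenvalues which are roots of unity, in the line of Greenberg's theorem for abelian fields [G].

Our main result is that, for general fields, the model fails about as badly as it can.

**Theorem A.** *Let $\ell$ be an odd prime, $n\ge1$ an integer, $t_1,\dots,t_r$ points of the open unit disc of $\overline{\mathbb Q}_\ell$, and $\epsilon>0$. There exist a number field $K$ in which $\ell$ splits completely, a partition $L=S\sqcup T$, and points $t_i'$ with $|t_i'-t_i|\le\epsilon$, such that:*

*(i) $\mathcal C_S^T$ is a torsion $\Lambda$-module;*

*(ii) it contains $(\Lambda/f_i^{\,n})^n$ for each $i$, where $f_i$ is the minimal polynomial of $t_i'$ over $\mathbb Q_\ell$;*

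*(iii) it contains $(\Lambda/\ell^n)^n$.*

So every continuous finite-dimensional $\overline{\mathbb Q}_\ell$-representation of $\Gamma$ embeds in some $\mathcal C_S^T\otimes\overline{\mathbb Q}_\ell$ of finite dimension, after a small change of its eigenvalues which preserves its Jordan type. Some perturbation is unavoidable, since there are only countably many triples $(K,S,T)$. Semi-simplicity already fails for a Galois field of degree $8\ell$ (Scholium 2.9).

Non-semi-simple Iwasawa modules are known over non-cyclotomic $\mathbb Z_\ell$-extensions, through work of Kisilevsky and Jaulent (see [K], [JS]). To our knowledge none was known over a cyclotomic one. Positive $\mu$-invariants for partially ramified modules in cyclotomic towers go back, as far as we know, to Hachimori [H].

Theorem A puts long Jordan blocks arbitrarily close to the eigenvalue $1$. Our second result, which is conditional, says that this eigenvalue is never reached.

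**Theorem B.** *Assume that $\mathbb Q$-linearly independent $\ell$-adic logarithms of algebraic numbers are algebraically independent. Then the cyclotomic conjecture holds for every number field: $(\mathcal C_S^T)^\Gamma$ is finite whenever $L=S\sqcup T$.*

For CM fields, Jaulent [J3] had shown that the conjecture is equivalent to those of Leopoldt and Gross–Kuz'min together. The survey [F] reports recently proposed proofs in the direction of our hypothesis. We have not examined them and do not use them.

The proof of Theorem A has three steps. First we choose complex conjugations so that all but a few representations of a Galois group are cancelled by the splitting conditions. Next we twist by a character of order $\ell$, following the Selmer group method of Mazur and Rubin [MR]. The twist replaces unproved statements of Leopoldt type and produces a non-constant Iwasawa function $x$. Finally we encode an arbitrary rational matrix $P$ in the set $S$, so that the cokernel of $x-P$ appears in $\mathcal C_S^T$. Section 1 contains the algebra and Section 2 the arithmetic.

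Our sets $S$ and $T$ are not Galois stable, and this is essential. The method says nothing about semi-simplicity or $\mu=0$ for the classical unramified module.

## Main notation

*Algebraic notation*

- $\ell$ is an odd prime (an arbitrary prime in the Appendix).
- $\Lambda=\mathbb Z_\ell[[X]]$, with $X=\gamma-1$. In Sections 1 and 2, $\gamma$ is a fixed generator of $\Gamma=\mathrm{Gal}(\mathbb Q_\infty/\mathbb Q)$.
- $\zeta\in\overline{\mathbb Q}_\ell$ is a primitive $\ell$-th root of unity, $\pi=\zeta-1$, and $R=\mathbb Z_\ell[\zeta][[X]]$.
- For an integer $b\ge1$, $\varrho_b=|\pi|^{1/\ell^b}$.
- For $|t|\le\varrho_b$, $s(t)\in\overline{\mathbb F}_\ell$ is the residue class of $((1+t)^{\ell^b}-1)/\pi$. It is also that of $t^{\ell^b}/\pi$.

*Arithmetic notation*

- $F$ is a totally real field, $\Omega$ its set of $\ell$-adic places, and $F_b$ the $b$-th layer of $F_\infty$.
- $G_\Sigma$ is the Galois group of the maximal extension of $F$ unramified outside $\Sigma$.
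- For an Artin representation $V$ over $F$, $d^\pm(V)$ is the sum, over the real places, of the dimensions of the $\pm1$-eigenspaces of complex conjugation.
- $\overline V=V/\ell V$ when $V$ is a lattice.

## 1. Matrices and signed permutations

### 1.1 The group and its representations

Let $a\ge1$ and $N\ge0$. Put $\Delta=(\mathbb Z/2)^a$ and number its elements $1,\dots,m$, where $m=2^a$. Let $I$ be the disjoint union of $\Delta$ and $N$ further indices. Define
$$A=\{\pm1\}^I,\qquad G=G(a,N)=A\rtimes\Delta,$$
where $\Delta$ translates the first $m$ coordinates and fixes the others.

The last $N$ coordinates are characters $\varepsilon_1,\dots,\varepsilon_N$ of $G$. Through $\{\pm1\}^\Delta\rtimes\Delta$, the group $G$ acts on $W=\mathbb Z^m$ by signed permutations. For $J\subset I$, let $\psi_J$ be the character of $A$ given by the product of the coordinates in $J$. Let $c_0\in A$ have all coordinates $-1$. For $i\in I$, let $c_i$ have coordinate $+1$ at $i$ and $-1$ elsewhere.

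**Lemma 1.1.** *Let $V$ be an irreducible complex representation of $G$.*

*(i) It is realized by signed permutation matrices. Its restriction to $A$ is a sum of characters $\psi_J$ with a common value of $|J|$, called its weight.*

*(ii) The irreducible representations of weight one are $W$ and the $\varepsilon_j\varphi$, for $\varphi$ a character of $\Delta$.*

*(iii) There is $g\in G$ with $V^g\ne0$ and $\dim W^g\le1$.*

*Proof.* By Clifford theory, $V$ is induced from a character $\psi_J\varphi$ of $A\rtimes\Delta_J$, where $\Delta_J$ is the stabilizer of $J$ and $\varphi$ is a character of $\Delta_J$. This gives (i) and (ii). For (iii), take $g=c_0$ if $|J|$ is even, and $g=c_i$ with $i\in J$ if $|J|$ is odd. ∎

We regard each irreducible $V$ as a lattice with such a basis. As $G$ is a $2$-group, the $\overline V$ are absolutely simple and pairwise non-isomorphic.

### 1.2 Encoding matrices by elements of the group

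**Lemma 1.2.** *Let $Y_1,\dots,Y_m$ be non-zero matrices in $M_m(\mathbb Z)$. There are $N$ and a finite family $(g_p)$ in $G(a,N)$ such that the matrix $(\varepsilon_j(g_p))$ has rank $N$ and*
$$\Big\{\sum_py_p\,g_p|_W\ :\ y_p\in R,\ \ \sum_py_p\,\varepsilon_j(g_p)=0\ \text{ for all }j\Big\}=\sum_iRY_i .$$

*Proof.* Take the translation matrix having a $1$ in a given position. Add to it the same matrix with the signs of all other rows changed. The sum is twice a matrix unit. So each $2Y_i$ is the sum of an even number of elements of $\{\pm1\}^\Delta\rtimes\Delta$, indexed by a set $\mathcal P_i$.

Let $\mathcal P$ be the disjoint union of the $\mathcal P_i$. Consider the vectors of $\mathbb Q^{\mathcal P}$ with sum zero on each $\mathcal P_i$. This space is spanned by those of its vectors whose entries are $\pm1$, because exchanging a $+1$ and a $-1$ inside one block yields twice a difference of basis vectors.

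Choose a basis of $N$ such vectors and use them as the last $N$ coordinates of the $g_p$. The equations then say exactly that $y_p$ is constant on each $\mathcal P_i$. ∎

The first step also shows that $R[G]\to M_m(R)$ is onto.

### 1.3 Values of a regular function

An element $x$ of $\mathrm{Frac}\,R$ has a value $x(t)\in\mathbb P^1(\overline{\mathbb Q}_\ell)$ at each point $t$ of the open unit disc.

**Definition 1.3.** We call $x$ *$b$-regular* if there is $\phi\in\mathrm{PGL}_2(\mathbb F_\ell)$ such that $x(t)$ reduces to $\phi(s(t))$ whenever $|t|\le\varrho_b$ and $s(t)\notin\mathbb F_\ell^\times$.

Such a function is not constant. What matters in the next lemma is that the estimate does not depend on $x$.

**Lemma 1.4.** *Let $x$ be $b$-regular and $|t_0|<\varrho_b$. If $\alpha\in\mathbb P^1(\overline{\mathbb Q}_\ell)$ is at chordal distance $\delta<1$ from $x(t_0)$, then $x(t)=\alpha$ for some $t$ with $|t-t_0|\le\delta^{1/\ell^b}$.*

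*Proof.* The group $\mathrm{GL}_2(\mathbb Z_\ell)$ acts by isometries, so we may assume $\phi=1$. Then $|\alpha|<1$, and $x$ has no pole in $|t|<\varrho_b$.

Put $X=\varpi z$, with $\varpi^{\ell^b}=\pi$. By Weierstrass preparation, $x-\alpha$ is the product of a constant, a unit with constant term $1$, and a reduced quotient of products of linear factors in $z$. Normalize each linear factor to have Gauss norm $1$.

On all but finitely many residue classes of $z$, the function $x-\alpha$ reduces to $z^{\ell^b}$. Hence the constant is a unit, and the reduced rational function vanishes to order $\ell^b$ at $0$. So $x-\alpha$ has exactly $\ell^b$ zeros $\tau_i$ in $|t|<\varrho_b$.

All other normalized factors are units at $t_0$. Therefore $\delta=\prod_i(|t_0-\tau_i|/\varrho_b)$, and one of the $\tau_i$ has the required property. ∎

## 2. Application to cyclotomic towers

### 2.1 Extensions of critical signature

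**Definition 2.1.** Let $M/F$ be Galois with group $G=G(a,N)$, with $\ell$ completely split in $M$. We call it *critical* if there are an integer $k$, with $0\le k<[F:\mathbb Q]$, and a set $\mathcal H$ of one-dimensional characters of $G$, such that
$$d^-(W)=mk+1,\qquad d^-(\varepsilon)=k+1\quad(\varepsilon\in\mathcal H),$$
and $d^-(V)\le k\dim V$ for every other irreducible $V$.

**Proposition 2.2.** *For all $a$ and $N$ there is a critical extension with $\mathcal H=\{\varepsilon_1,\dots,\varepsilon_N\}$.*

*Proof.* Put $h=2a+2$ and fix a basis $\delta_1,\dots,\delta_a$ of $\Delta$. We prescribe the complex conjugations as follows.

| Complex conjugation | Number of real places |
|---|---|
| $c_0$ | $h$ |
| $c_1$ | $a+1$ |
| $c_i$, for each $i\in\Delta$ other than $1$ | $a+2$ |
| $c_i$, for each $i\in I\setminus\Delta$ | $h-1$ |
| a lift of $\delta_i$ on which every $\varepsilon_j$ is $-1$, for each $i\le a$ | $2$ |

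Let $d$ be the total number of places. Take a totally real field $F$ of degree $d$ in which $\ell$ splits completely. All elements below are chosen by weak approximation and are squares at the $\ell$-adic places.

Let $F'=F(\sqrt{y_1},\dots,\sqrt{y_a})$, where $y_i$ is negative exactly at the two places assigned to $\delta_i$. Let $M$ be obtained from $F'$ by adjoining square roots of the $m$ conjugates of an element $z\in F'$ and of elements $z_1,\dots,z_N\in F$. By prescribing valuations at auxiliary primes split in $F'/F$, we make these $m+N$ elements independent modulo squares. Then $\mathrm{Gal}(M/F)=G$. By prescribing their signs, we obtain the table.

The conjugations of the last line have trace zero on $W$. Hence
$$d^+(W)=m(a+2)-1+am=mh-1 .$$
We also have $d^+(\varepsilon_j)=h-1$, and $d^+(\varepsilon_j\varphi)\ge h+1$ for $\varphi\ne1$.

If $V$ has even weight, the first line gives $d^+(V)\ge h\dim V$. If $V$ has odd weight at least $3$, then $\psi_J(c_i)=1$ for $i\in J$, so $d^+(V)\ge3(a+1)\dim V\ge h\dim V$. Thus $k=d-h$ has the required properties. ∎

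### 2.2 Statement of the twisting theorem

Fix a critical extension $M/F$, a set $\Omega_0\subset\Omega$ of $k$ places, and a place $v_*\in\Omega\setminus\Omega_0$.

Choose a place of $\overline{\mathbb Q}$ above each $v\in\Omega$. Since $F_v=\mathbb Q_\ell$ and $\ell$ is odd, the maximal pro-$\ell$ Galois group of $F_v$ is free on two generators [NSW, Ch. VII]. We take them to be a lift of $\gamma$ and an element $e_v$ with trivial image in $\Gamma$. We write $e_*=e_{v_*}$.

Let $\eta$ be a Galois character of $F$ of order $\ell$, with values in $\langle\zeta\rangle$ and locally trivial on $\Omega$. Let $K$ be the compositum of $M$ with the field cut out by $\eta$, and put $C=\mathrm{Gal}(K/M)$. Then $\ell$ splits completely in $K$, and
$$\mathrm{Gal}(K_\infty/F)=G\times C\times\Gamma .$$

Let $\mathfrak X=\mathcal C_\emptyset^L$ be the $\ell$-ramified module of $K_\infty$. Its decomposition groups above $v$ are the modules $\Lambda\,\sigma e_v$, for $\sigma\in G\times C$. For a partition $L=S\sqcup T$, the module $\mathcal C_S^T$ is the quotient of $\mathfrak X$ by the decomposition groups at the places of $S$.

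A subscript $\eta$ will denote the tensor product with $\mathbb Z_\ell[\zeta]$ over $\mathbb Z_\ell[C]$, taken along $\eta$. Put
$$\mathcal N_V=\mathrm{Hom}_{R[G]}(\mathfrak X_\eta,V\otimes R),\qquad \mathcal N_V^0=\{f\in\mathcal N_V:\ f(e_v)=0\ \text{ for }v\in\Omega_0\}.$$

By Iwasawa [I], the $\ell$-ramified module of the cyclotomic tower of any number field has $\Lambda$-rank $r_2$. Apply this to the intermediate fields of $K/F$; tame inertia contributes only torsion. This gives the rank of the coinvariants of $\mathfrak X$ under each subgroup of $G\times C$. The $\mathbb Q_\ell$-irreducible characters of $G\times C$ are rational valued, so by Artin induction these ranks determine all multiplicities. We get
$$\operatorname{rank}_R\mathcal N_V=d^-(V).\tag{1}$$

**Theorem 2.3 (Twisting theorem).** *For every $b\ge1$, one can choose $\eta$ so that:*

*(i) $\mathcal N_V^0=0$ for $V\notin\mathcal H\cup\{W\}$;*

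*(ii) for $\varepsilon\in\mathcal H$, the module $\mathcal N_\varepsilon^0$ has rank one, and its non-zero elements do not vanish at $e_*$;*

*(iii) $\mathcal N_W^0$ has rank one, and if $u=(u_1,\dots,u_m)$ is the value at $e_*$ of a non-zero element, then $x=u_1/u_2$ is $b$-regular.*

### 2.3 Residual pencils and proof of the Theorem

We use local duality, the Poitou–Tate sequence and Tate's Euler characteristic formula [NSW, Ch. VII and VIII].

Fix a finite set $\Sigma_0$ containing $\Omega$, the infinite places, and the places ramified in $M/F$. By Chebotarev's theorem, we may enlarge it so that, for every $V$, no non-zero class of $H^1(G_{\Sigma_0},\overline V^\vee(1))$ is locally trivial on all of $\Sigma_0$. The same then holds for every larger finite set.

A *stage* consists of a set $\Sigma=\Sigma_0\sqcup Q$ and a class $\bar\eta\in H^1(G_\Sigma,\mathbb F_\ell)$. We require that $\bar\eta$ be locally trivial on $\Sigma_0$ and ramified at each $\mathfrak q\in Q$, and that each $\mathfrak q\in Q$ split completely in $F_b(\zeta)$. We put $\eta=\zeta^{\bar\eta}$. The initial stage is $Q=\emptyset$, $\bar\eta=0$.

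For $\mathfrak q\in Q$, fix a Frobenius element $\sigma$ and a generator $\tau$ of tame inertia. Let $g_{\mathfrak q}\in G$ and $\gamma^{\ell^b\nu_{\mathfrak q}}\in\Gamma$ be the images of $\sigma$. Then
$$H^1(F_{\mathfrak q},\overline V)=H^1(F_{\mathfrak q},\mathbb F_\ell)\otimes\overline V^{g_{\mathfrak q}},$$
and a class $\xi$ in this group is given by the two vectors $\xi(\sigma)$ and $\xi(\tau)$.

For $V\ne1$, put $H_V=H^1(G_\Sigma,\overline V)$ and
$$Z_V=\bigoplus_{v\in\Sigma_0,\ v\nmid\ell\infty}H^1(F_v,\overline V)/H^1_{\rm ur}\ \ \oplus\ \bigoplus_{\mathfrak q\in Q}\overline V^{g_{\mathfrak q}} .$$
We define a pencil of linear maps $\Phi_V(s):H_V\to Z_V\oplus\overline V^{\,\Omega}$, depending on a variable $s$. At the tame places of $\Sigma_0$ it is localization. At $v\in\Omega$ it is $\xi\mapsto\xi(e_v)$. At $\mathfrak q\in Q$ it is
$$\xi\ \longmapsto\ \xi(\sigma)-\frac{\bar\eta(\sigma)+\nu_{\mathfrak q}s}{\bar\eta(\tau)}\,\xi(\tau).\tag{2}$$
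For a set $B$ of coordinates of $\overline V^{\,\Omega}$, we obtain $\Phi_{V,B}$ by keeping only $Z_V$ and the coordinates in $B$.

**Lemma 2.4.** *If $|B|=d^-(V)$, then $\Phi_{V,B}$ is a square matrix.*

*Proof.* The Euler characteristic formula gives $\dim H_V=d^-(V)+\dim H^2(G_\Sigma,\overline V)$. By the choice of $\Sigma_0$, and since $H^0(F,\overline V^\vee(1))=0$, this $H^2$ is the direct sum of the local groups $H^2$. These vanish at $v\mid\ell$. At a tame place they have the same dimension as $H^1/H^1_{\rm ur}$. So $\dim H_V=d^-(V)+\dim Z_V$. ∎

**Lemma 2.5.** *Suppose $\eta\ne1$ and $V\neq1$. Let $f\in\mathcal N_V$ be non-zero, and suppose that the coordinates in $B$ of $(f(e_v))_v$ vanish. Let $|t|\le\varrho_b$.*

*Then $\Phi_{V,B}(s(t))$ has a non-zero kernel vector $\xi$ over $\overline{\mathbb F}_\ell$. Moreover $(\xi(e_v))_v$ is obtained from $(f(e_v))_v$ by dividing by a common factor, specializing at $t$, and reducing.*

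*Proof.* Let $\mathcal O$ be the ring of integers of $\mathbb Q_\ell(\zeta,t)$. Divide $f$ by the largest possible power of $X-t$ and put $X=t$. Then divide by the largest possible power of a uniformizer. We get an equivariant map $\mathfrak X\to V\otimes\mathcal O(\theta)$ with non-zero reduction. Here $\theta$ is the character equal to $\eta$ on $C$ and to $1+t$ on $\gamma$.

Since $V^G=0$ and $\ell\nmid|G|$, the group $G\times C\times\Gamma$ has no cohomology in $V\otimes\mathcal O(\theta)$. So our map is the restriction of a class $\tilde\xi\in H^1(G_\Sigma,V\otimes\mathcal O(\theta))$. Its reduction $\xi$ is non-zero and has the stated values at the $e_v$. It is unramified at the tame places of $\Sigma_0$, since their ramification index in $K_\infty/F$ is prime to $\ell$.

At $\mathfrak q\in Q$, project $\tilde\xi$ to $V^{g_{\mathfrak q}}\otimes\mathcal O(\theta)$. The element $\theta(\tau)$ has order $\ell$, which divides $\mathrm N\mathfrak q-1$. So the cocycle vanishes on $\tau^{\mathrm N\mathfrak q-1}$. The relation $\sigma\tau\sigma^{-1}=\tau^{\mathrm N\mathfrak q}$ then gives
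$$(\theta(\tau)-1)\,\tilde\xi(\sigma)=(\theta(\sigma)-1)\,\tilde\xi(\tau).$$
Divide by $\pi$ and reduce. The result is the vanishing of (2) at $s=s(t)$. ∎

**Lemma 2.6.** *Fix a stage, an element $g\in G$, and $\nu\in\{0,1\}$. For each $V\ne1$, fix $\mathbb F_\ell$-linear maps*
$$\alpha_V:H_V\to\overline V^g,\qquad \beta_V:\overline V^g\to Z_V\oplus\overline V^{\,\Omega}.$$
*Then one can add a prime to $Q$ and obtain a stage whose pencils are*
$$\begin{pmatrix}\Phi_V(s)&\beta_V\\ \alpha_V&D_V\pm\nu s\end{pmatrix}$$
*for some $D_V\in\mathrm{End}(\overline V^g)$. The new rows belong to the new $Z_V$. If $\bar\eta\ne0$ and $\dim W^g=1$, one can also ensure that $D_W\ne0$.*

*Proof.* Lift $\beta_V$ to a map $\tilde\beta_V:\overline V^g\to\bigoplus_{v\in\Sigma}H^1(F_v,\overline V)$ whose components on $Q$ are unramified. The local maps defining $\Phi_V(s)$ then send $\tilde\beta_V$ to $\beta_V$ for every $s$. For the trivial representation, put $\tilde\beta_1=0$.

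*Choice of the prime.* The group $\widetilde G=\mathrm{Gal}(M(\zeta)/F)=G\times\mathbb F_\ell^\times$ has order prime to $\ell$. Let $E$ be the maximal elementary abelian $\ell$-extension of $M(\zeta)$ unramified outside $\Sigma$, and write $\mathrm{Gal}(E/F)=\mathcal A\rtimes\widetilde G$.

Each simple $\mathbb F_\ell[\widetilde G]$-module $U$ is absolutely simple, and $H^1(G_\Sigma,U)=\mathrm{Hom}_{\widetilde G}(\mathcal A,U)$. So evaluation gives an isomorphism
$$\mathcal A^g\ \simeq\ \bigoplus_U\mathrm{Hom}\big(H^1(G_\Sigma,U),U^g\big).$$
The modules $\overline V$ and $\overline V^\vee(1)$ are pairwise non-isomorphic. We can therefore choose $z\in\mathcal A^g$ such that:

- $\xi(z)=\alpha_V(\xi)$ for $V\ne1$ and $\xi\in H_V$;
- $\langle y,\xi^*(z)\rangle=-\sum_{v\in\Sigma}\langle\tilde\beta_V(y),\xi^*\rangle_v$ for all $V$, all $y\in\overline V^g$ and all $\xi^*\in H^1(G_\Sigma,\overline V^\vee(1))$;
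- $z$ is trivial on $F_1$, and $\bar\eta(z)=1$ if $\bar\eta\ne0$.

The two requirements of the last line are compatible, because $\bar\eta$ is unramified at $\ell$ while $F_1/F$ is ramified there.

We have $E\cap F_{b+1}=F_1$ and $b\geq1$. So there is a prime $\mathfrak q\notin\Sigma$ with a Frobenius element $\sigma$ equal to $zg$ on $E$ and to $\gamma^{\ell^b\nu}$ on $F_{b+1}$. Normalize $\tau$ so that the local pairing at $\mathfrak q$ of a class $\xi$ with an unramified class $\xi^*$ is $\langle\xi(\tau),\xi^*(\sigma)\rangle$. One normalization serves for all $V$.

*The new classes.* By Poitou–Tate duality and the second condition, there are classes $\xi_y\in H^1(G_{\Sigma\cup\{\mathfrak q\}},\overline V)$, linear in $y\in\overline V^g$, with localization $\tilde\beta_V(y)$ on $\Sigma$ and with $\xi_y(\tau)=y$. They form a complement to $H_V$.

For $V=1$ this gives a class $\bar\eta_{\mathfrak q}$, locally trivial on $\Sigma$, with $\bar\eta_{\mathfrak q}(\tau)=1$, as in the Gras–Munnier criterion. Take as new character $\bar\eta+j\bar\eta_{\mathfrak q}$, with $j=\pm1$. The local maps on $\Sigma$ do not change. On $\xi+\xi_y$, the new row (2) equals
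$$\alpha_V(\xi)+\xi_y(\sigma)-\big(\bar\eta_{\mathfrak q}(\sigma)+j\,\bar\eta(z)+j\nu s\big)y .$$
This has the required shape. If $\bar\eta(z)=1$ and $\dim W^g=1$, the two choices of $j$ give different scalars $D_W$, so one of them is non-zero. ∎

*Remark.* The blocks $D_V$ are symbols of $\mathfrak q$ with itself, and we cannot prescribe them. The argument below works whatever their values.

*Proof of Theorem 2.3.* For each $V\ne1$, let $B_V^0$ be the set of coordinates at the places of $\Omega_0$. Choose a set $B_V$ of $d^-(V)$ coordinates as follows. If $V\in\mathcal H\cup\{W\}$, add to $B_V^0$ the first coordinate at $v_*$. Otherwise take $B_V\subset B_V^0$. Definition 2.1 makes this possible.

We now apply Lemma 2.6 repeatedly. All maps $\alpha_V,\beta_V$ which are not mentioned are zero.

*First step.* Use $g=c_1$, for which $\dim W^g=1$, and $\nu=0$. The pencil $\Phi_W$ then remains constant in $s$. If $\Phi_{W,B_W}$ is singular, take $\alpha_W$ non-zero on its kernel and $\beta_W$ outside its image. Its size increases by one and its rank by two, whatever $D_W$ is. After finitely many primes, $\Phi_{W,B_W}$ is invertible.

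Now $\Phi_{W,B_W^0}$ has a one-dimensional kernel. It is spanned by a class $\xi_0$ whose first two coordinates at $v_*$ are $(1,w)$, for some $w\in\mathbb F_\ell$.

*Second step.* Add one prime with $g=c_1$ and $\nu=1$. Take $\alpha_W(\xi_0)=1$, and let $\beta_W$ be the basis vector for the second coordinate at $v_*$. For every $s$, the kernel of the new $\Phi_{W,B_W^0}(s)$ is spanned by $(-(D_W\pm s)\xi_0,\,1)$. Its first two coordinates at $v_*$ are
$$\big(-(D_W\pm s),\ \ 1-w(D_W\pm s)\big).\tag{3}$$
They never vanish together. Their ratio is $\phi(s)$ for some $\phi\in\mathrm{PGL}_2(\mathbb F_\ell)$. From now on $\bar\eta\ne0$.

*Third step.* Let $V\ne1,W$ be such that $\Phi=\Phi_{V,B_V}$ is singular over $\mathbb F_\ell(s)$. Choose $g$ by Lemma 1.1(iii), and take $\nu=1$. Let $\alpha_0$ be a coordinate form which is non-zero on the kernel of $\Phi$, and let $\beta_0$ be a basis vector outside its image. Choose $y\in\overline V^g$ and a linear form $y^*$ with $y^*(y)=1$. Put $\alpha_V=y\alpha_0$ and $\beta_V=\beta_0y^*$.

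The block $D_V\pm s$ is invertible over $\mathbb F_\ell(s)$. Its Schur complement is
$$\Phi-\kappa(s)\,\beta_0\alpha_0,\qquad \kappa(s)=y^*(D_V\pm s)^{-1}y=\pm s^{-1}+O(s^{-2}).$$
Since $\kappa\ne0$, the corank drops by one.

Every other pencil acquires only a diagonal block which is invertible over $\mathbb F_\ell(s)$. For $W$, this block is either empty or a scalar $D_W\pm s$, and we arrange $D_W\ne0$.

After finitely many primes, all the $\Phi_{V,B_V}$ are invertible over $\mathbb F_\ell(s)$. Moreover, for every $s\notin\mathbb F_\ell^\times$, the kernel of $\Phi_{W,B_W^0}(s)$ is still a line with coordinates (3).

*Conclusion.* Every element of $\overline{\mathbb F}_\ell$ is of the form $s(t)$. So Lemma 2.5 shows that $\mathcal N_V\to R^{B_V}$ is injective. By (1), it is an isomorphism over $\mathrm{Frac}\,R$. Also $\mathcal N_1=0$ by (1). This proves (i), (ii) and the rank assertion in (iii).

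Finally, Lemma 2.5 and (3) show that $(u_1/u_2)(t)$ reduces to $\phi(s(t))$ whenever $s(t)\notin\mathbb F_\ell^\times$. ∎

### 2.4 Construction of the Jordan blocks

Let $\eta$, $K$ and $u$ be given by Theorem 2.3. Let $(g_p)$ be a finite family in $G$ such that the matrix $(\varepsilon(g_p))_{\varepsilon\in\mathcal H,\,p}$ has rank $|\mathcal H|$. Put
$$\mathcal Y=\Big\{\sum_py_p\,g_p|_W\ :\ y_p\in R,\ \ \sum_py_p\,\varepsilon(g_p)=0\ \text{ for }\varepsilon\in\mathcal H\Big\}.$$
Let $w_*$ be the chosen place of $K$ above $v_*$. Let $S_0$ consist of all places above $\Omega_0$ and the places $g_p\sigma w_*$, for $\sigma\in C$. Write $\mathcal C=\mathcal C_{S_0}^{L\setminus S_0}$.

**Proposition 2.7.** *If $\mathcal Yu\subset R^m$ has rank $m$, then $\mathcal C_\eta$ is a torsion $R$-module, and it has $R[G]u/\mathcal Yu$ as a subquotient.*

*Proof.* Let $\mathfrak Y$ be the quotient of $\mathfrak X_\eta$ by the decomposition groups above $\Omega_0$. Then $\mathcal C_\eta=\mathfrak Y/\sum_pRg_pe_*$.

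Non-zero elements of $\mathcal N_W^0$ and of the $\mathcal N_\varepsilon^0$ give an equivariant map
$$\Theta:\mathfrak Y\to R^m\oplus R^{\mathcal H},\qquad \Theta(ge_*)=\big(gu,\ (\varepsilon(g)z_\varepsilon)_\varepsilon\big),$$
with every $z_\varepsilon\ne0$. By Theorem 2.3, its kernel and cokernel are torsion.

The module $\mathcal R=\sum_pR\,\Theta(g_pe_*)$ meets $R^m$ in $\mathcal Yu$, and its projection to $R^{\mathcal H}$ has full rank. Hence $\mathcal R$ has full rank, and $\mathcal C_\eta$ is torsion.

The idempotent of $W$ lies in $R[G]$, so $\Theta(\mathfrak Y)$ contains $R[G]u\oplus0$. The quotient $\Theta(\mathfrak Y)/\mathcal R$ of $\mathcal C_\eta$ therefore contains $R[G]u/\mathcal Yu$. ∎

We have no control over the part of $\mathcal C$ fixed by $C$. The next lemma removes its rank without losing any torsion.

**Lemma 2.8.** *If $\mathcal C_\eta$ is torsion, there is a partition $L=S\sqcup T$, with $S\supset S_0$, such that $\mathcal C_S^T$ is torsion and has $\pi\mathcal C_\eta$ as a $\Lambda$-subquotient.*

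*Proof.* Let $\sigma\in C$ satisfy $\eta(\sigma)=\zeta$. The submodule $(\sigma-1)\mathcal C$ is a quotient of $\mathcal C_\eta$, so it is torsion. Its image in $\mathcal C_\eta$ is $\pi\mathcal C_\eta$.

Suppose that $\mathcal C$ has positive rank. Since $\mathcal C_L^\emptyset$ is torsion, some $\ell$-adic decomposition group in $\mathcal C$ is not torsion. This group is cyclic over $\Lambda$, hence free, so it meets the torsion submodule trivially. Adding its place to $S_0$ lowers the rank by one, and the torsion submodule injects into the new quotient. Repeat until the rank is zero. ∎

*Proof of Theorem A.* We may assume $\epsilon<1$. The order of the choices matters, because the field depends on the matrix to be encoded.

First choose $b$ with $|t_i|<\varrho_b$ for all $i$. Let $\mathbb K=\mathbb Q_\ell(\zeta,t_1,\dots,t_r)$. Since $\mathbb P^1(\mathbb K)$ is compact, there is a non-constant monic polynomial $h$ over $\mathbb Q$ such that every point of $\mathbb P^1(\mathbb K)$ is within $\epsilon^{\ell^b}$ of a root of $h$.

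Let $P\in M_m(\mathbb Q)$ be the direct sum of $n$ companion matrices of $h^n$ and a zero matrix, with $m=2^a\ge2$. Choose an integer $D\ne0$ such that $D$ and $DP$ are integral and divisible by $\ell^{n+1}$. Define integer matrices $Y_i$ by requiring that $Y_iu$ be the $i$-th column of $D(u_1-u_2P)$ for every vector $u$.

Now apply, in this order, Lemma 1.2, Proposition 2.2 and Theorem 2.3. We obtain
$$\mathcal Yu=D(u_1-u_2P)R^m .$$
This has rank $m$, because $x=u_1/u_2$ is not constant. Also $R[G]u\supset(u_1,u_2)R^m$. By Proposition 2.7, the torsion module $\mathcal C_\eta$ has the subquotient
$$\mathcal Q=(u_1,u_2)R^m\big/D(u_1-u_2P)R^m .$$

Each $x(t_i)$ lies in $\mathbb P^1(\mathbb K)$. By Lemma 1.4, there is $t_i'$ with $|t_i'-t_i|\le\epsilon$ such that $x(t_i')$ is a root of $h$. Let $\mathfrak P$ be the prime of $R$ given by evaluation at $t_i'$. Then $x\in R_{\mathfrak P}$, and
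$$\mathcal Q_{\mathfrak P}\simeq R_{\mathfrak P}^m/(x-P)R_{\mathfrak P}^m\ \twoheadrightarrow\ \big(R_{\mathfrak P}/h(x)^n\big)^n\ \twoheadrightarrow\ (R_{\mathfrak P}/\mathfrak P^n)^n .$$
As $R[1/\ell]$ is étale over $\Lambda[1/\ell]$, the last module contains $(\Lambda_{(f_i)}/f_i^{\,n})^n$. At the prime $(\pi)$, the localization of $\mathcal Q$ surjects onto $(R_{(\pi)}/\ell^{n+1})^m$, and $m\ge n$.

Take the partition given by Lemma 2.8. For $f=f_i$ or $f=\ell$, the localization of $\mathcal C_S^T$ at $(f)$ has the subquotient $(\Lambda_{(f)}/f^n)^n$. So it has at least $n$ elementary divisors of exponent at least $n$.

The elementary module of $\mathcal C_S^T$ thus contains $(\Lambda/f^n)^n$. Since $\mathcal C_S^T$ is torsion, there is a pseudo-isomorphism from this elementary module to $\mathcal C_S^T$. It is injective, because an elementary module has no non-zero finite submodule. ∎

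**Scholium 2.9.** *For every odd $\ell$, there are a Galois field $K$ of degree $8\ell$ and a partition $L=S\sqcup T$ such that $\mathcal C_S^T$ is torsion and $\gamma$ does not act semi-simply on $\mathcal C_S^T\otimes\mathbb Q_\ell$.*

*Proof.* Take $F=\mathbb Q$ and $G=G(1,0)$, the dihedral group of order $8$. As in Proposition 2.2, there is an extension $M/\mathbb Q$ with group $G$, split at $\ell$, with complex conjugation $\mathrm{diag}(1,-1)$. It is critical, with $k=0$ and with $\mathcal H$ the set of the two odd characters.

The function $x$ has non-constant reduction, so it has a zero or a pole $\mathfrak P$ in the open disc. After exchanging the two coordinates, we may assume it is a zero.

Let $\iota$ be the matrix which exchanges the coordinates. Take the family $1,\ \mathrm{diag}(1,-1),\ \iota,\ -\iota$. The two equations defining $\mathcal Y$ amount to $y_1=y_2$ and $y_3=-y_4$. So $\mathcal Yu$ is spanned by $(u_1,0)$ and $(u_2,u_1)$.

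The subquotient of Proposition 2.7 therefore localizes at $\mathfrak P$ to $R_{\mathfrak P}/(x^2)$. Lemma 2.8 concludes the proof. ∎

## 3. Appendix: the cyclotomic conjecture

We prove Theorem B. Here $\ell$ and $K$ are arbitrary, $\Gamma=\mathrm{Gal}(K_\infty/K)$, and $\log$ is the $\ell$-adic logarithm with $\log\ell=0$. We combine two classical specializations: archimedean logarithms, used for Leopoldt's conjecture, and valuations, used for Gross's (see [D]).

Let $\widetilde K$ be a Galois closure of $K$, with group $\mathcal G$. Embed it in $\overline{\mathbb Q}_\ell$ and in $\mathbb C$, and let $c$ be complex conjugation. Let $\mathcal E=\mathrm{Hom}(K,\widetilde K)$. Write $\mathcal E_v$ and $\mathcal E_T$ for the embeddings which induce the place $v$, or a place of $T$.

An element $y$ of the group algebra of $\mathcal G$ acts on functions on $\mathcal E$. Let $r(T)$ be the maximum, over $y$, of the rank of the map
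$$\{c\text{-invariant functions on }\mathcal E\}\to\{\text{functions on }\mathcal E_T\},\qquad \varphi\mapsto(y\varphi)|_{\mathcal E_T}.$$
This number is the same over every field of characteristic zero.

**Lemma 3.1.** *Unconditionally, $\operatorname{rank}_\Lambda\mathcal C_S^T\ge|\mathcal E_T|-r(T)$.*

*Proof.* Put $K'=K\mathbb Q_n$. Let $\varepsilon$ be a $c$-invariant Minkowski unit of $\widetilde K\mathbb Q_n$, and put $y=\sum_\sigma\log(\sigma\varepsilon)\,\sigma$, so that $yc=y$. The norms to $K'$ of the conjugates of $\varepsilon$ span the units of $K'$ rationally. Their vectors of logarithms are the images under $y$ of the indicator functions of the embeddings of $K'$. So all logarithm vectors of units lie in the image under $y$ of the $c$-invariant functions.

The set $\mathcal E\times\mathrm{Gal}(\mathbb Q_n/\mathbb Q)$ is a union of isomorphic copies of the set of embeddings of $K'$. Decompose functions on it according to the characters of the second factor, on which $c$ acts trivially. On each component, the restriction above $\mathcal E_T$ has rank at most $r(T)$. Hence the logarithms of the units of $K'$ have rank at most $[K':K]\,r(T)$ above $T$.

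By class field theory, the maximal $T$-ramified abelian pro-$\ell$-extension of $K'$ has $\mathbb Z_\ell$-rank at least $[K':K]\,(|\mathcal E_T|-r(T))$. Letting $n$ grow gives the bound for $\mathcal C_\emptyset^T$. Splitting at $S$ only kills finitely many procyclic groups. ∎

**Lemma 3.2.** *Under the hypothesis of Theorem B, if $L=S\sqcup T$, then $\operatorname{rank}_{\mathbb Z_\ell}(\mathcal C_S^T)_\Gamma\le|\mathcal E_T|-r(T)$.*

*Proof.* Let $\mathcal D$ be the space of continuous homomorphisms $\mathrm{Gal}(\overline K/K)\to\overline{\mathbb Q}_\ell$ which are, at each place of $S$, multiples of the logarithm of the cyclotomic character. Its dimension is $1+\operatorname{rank}_{\mathbb Z_\ell}(\mathcal C_S^T)_\Gamma$.

By class field theory, an element of $\mathcal D$ is determined by its restriction $\sum_\tau a_\tau\log\tau(\cdot)$ to the semi-local units. The vector $a$ is constant on $\mathcal E_v$ for each $v\in S$, and
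$$\sum_{\tau\in\mathcal E}a_\tau\log(\tau z)=0\quad\text{for every }S\text{-unit }z.\tag{4}$$

The coefficients of this system lie in the $\mathbb Q$-span $\mathcal L$ of the logarithms of $\ell$-units of $\widetilde K$. By the hypothesis, a basis of $\mathcal L$ is algebraically independent. So applying a $\mathbb Q$-linear map $\mathcal L\to\mathbb C$ to the coefficients cannot decrease the dimension of the solution space.

Choose $y=\sum y_\sigma\sigma\in\mathbb C[\mathcal G]$ attaining $r(T)$. For $t\in\mathbb C$, put
$$\psi(z)=\sum_\sigma y_\sigma\ln|\sigma^{-1}z|_\infty+t\,\mathrm{ord}_\ell(z).$$
We use the map
$$\log z\ \longmapsto\ \psi(z)-\psi\big(\mathrm N_{\widetilde K/\mathbb Q}\,z\big)\big/[\widetilde K:\mathbb Q].$$
It is well defined, since the right side vanishes on $\ell$ and on roots of unity. It replaces the vector $(\log\tau z)_\tau$ by $(\psi(\tau z))_\tau$ minus its mean.

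The constant vector solves the specialized system. It remains to bound the solutions with $\sum a_\tau=0$. They are orthogonal to all the vectors $(\psi(\tau z))_\tau$.

Take first for $z$ the units. By Dirichlet's theorem, and since $\sum a_\tau=0$, the vector $a$ is orthogonal to $y\varphi$ for every $c$-invariant function $\varphi$.

Take next for $z$ a generator of a power of $v\in S$, and divide the equation by $t$. As $t\to\infty$, it tends to the condition that $a$ vanish on $\mathcal E_v$.

The limiting system therefore has a solution space of dimension at most $|\mathcal E_T|-r(T)$. By semicontinuity of rank, so does the system for large $t$. Hence $\dim\mathcal D\le1+|\mathcal E_T|-r(T)$. ∎

*Proof of Theorem B.* Every noetherian $\Lambda$-module $\mathcal M$ satisfies
$$\operatorname{rank}_{\mathbb Z_\ell}\mathcal M_\Gamma=\operatorname{rank}_\Lambda\mathcal M+\operatorname{rank}_{\mathbb Z_\ell}\mathcal M^\Gamma .$$
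For $\mathcal M=\mathcal C_S^T$, the two lemmas force the last term to vanish. ∎
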